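\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SDiff}{SDiff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
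\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The diffeomorphism supergroup of a non-compact supermanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cm$ be a finite-dimensional supermanifold whose underlying manifold $M$ is the interior of a compact manifold with boundary. We prove that the supergroup of all diffeomorphisms of $\cm$ is a Fr\'echet Lie supergroup, modeled on the space of all vector fields. No support or growth condition is imposed, and the supersmooth maps into this supergroup are exactly the supersmooth families of diffeomorphisms. On the way we show that $\Diff(M)$ is a Fr\'echet--Lie group in the compact-open $C^\infty$-topology. If $M$ is not compact, these groups have no exponential function. An example shows that the hypothesis on $M$ cannot be omitted.
\end{abstract}

\section{Introduction}

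One would like the diffeomorphisms of a manifold or supermanifold to form a Lie group, or Lie supergroup, whose tangent vectors at the identity are the vector fields and whose smooth curves are the isotopies. For compact manifolds this is classical \cite{Mil}. For a compact supermanifold $\cm$, Sachse and Wockel \cite{SW} made $\SDiff(\cm)$ into a Fr\'echet Lie supergroup modeled on the space $\cx(\cm)$ of vector fields, working in Molotkov's categorical framework \cite{Mol,Sa}.

The existing extensions to the non-compact case use compactly supported vector fields. This is true of Michor's Lie group structure on $\Diff(M)$ (cf.\ \cite[Sect.\ 43]{KM}) and of Sch\"utt's Lie supergroup of superdiffeomorphisms of a $\sigma$-compact supermanifold \cite{Sch1}, which is the closest predecessor of our result. Hanisch's supermanifolds of morphisms \cite{Ha} are of the same kind. The model spaces are then not Fr\'echet, and even the translations of $\R$ do not form a continuous curve. For the compact-open topology there are results on topological manifold structures, such as Yagasaki's for surfaces \cite{Ya}. A Lie group structure modeled on all vector fields, however, is generally expected not to exist (cf.\ the introductions of \cite{Ne} and \cite{GN}). The obstructions known to us prove less than that: $\Diff(M)$ is not open in $C^\infty(M,M)$, and incomplete vector fields rule out an exponential function \cite{Om,Mag}.

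We show here that such a structure does exist. Call a manifold \emph{of finite type} if it is the interior of a compact manifold with possibly empty boundary. Our main result, Theorem \ref{thm:main}, says that the full supergroup $\SDiff(\cm)$ is a Fr\'echet Lie supergroup modeled on $\cx(\cm)$ whenever the underlying manifold $M$ is of finite type, and it characterizes this structure by a universal property. Besides the compact supermanifolds of \cite{SW}, this covers $\R^{m|n}$ and all supermanifolds over $\R\times\Sigma$ with $\Sigma$ closed. As far as we know, the result is new already for $\Diff(\R)$.

Milnor's question whether every Lie group with a complete model space is regular was recently answered in the negative by Han and Saluta \cite{HS}. They construct a non-regular group modeled on a Silva space, and a group without exponential function modeled on a complete locally convex space. It follows from our theorem that both phenomena occur for nuclear Fr\'echet model spaces, and for groups as familiar as $\Diff(\R^m)$.

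The main difficulty is that surjectivity of a map cannot be read off from its restriction to a compact set. We therefore parametrize a diffeomorphism of an end by prescribing, in turn, a piece of the map and a piece of its inverse. Each piece is a collar, and every sequence of collars occurs exactly once (Section \ref{sect:end}). We also show that the space of sequences of collars is diffeomorphic to a Fr\'echet space (Section \ref{sect:collars}). Together these facts give a chart for $\Diff(M)$, which we then extend to $\SDiff(\cm)$.

\section{Supermanifolds and smooth families}

Finite-dimensional manifolds are Hausdorff and second countable. Lie groups are understood as in \cite{Mil,GN}: they are manifolds modeled on locally convex spaces, with smooth group operations.

\subsection{Supermanifolds as functors}

We recall the notions we need from \cite{Mol,Sa,Sch2}. The letter $\Lambda$ stands for a finitely generated Grassmann algebra and $\Lambda^+$ for its nilpotent ideal. A Fr\'echet super vector space $V$ gives a functor $\ol V(\Lambda)=(\Lambda\otimes V)_\ev$, and an open set $U\subseteq V_\ev$ gives the \emph{superdomain}
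\[
\ol U(\Lambda)=U+(\Lambda^+\otimes V)_\ev .
\]
A natural transformation of superdomains is \emph{supersmooth} if its components are smooth and have $\Lambda_\ev$-linear differentials. A \emph{Fr\'echet supermanifold} is a functor from Grassmann algebras to Fr\'echet manifolds, together with an open cover by superdomains whose transition maps are supersmooth. A \emph{Fr\'echet Lie supergroup} is a group object in the resulting category.

Let $\cm$ be a finite-dimensional supermanifold. We write $A=C^\infty(\cm)$ for its Fr\'echet algebra of functions and $\fg=\Der(A)$ for its Fr\'echet Lie superalgebra of vector fields, so that $\cx(\cm)=\ol\fg$. The $\Lambda$-points of $\SDiff(\cm)$ are the invertible families $\cp(\Lambda)\times\cm\to\cm$ over the superpoint $\cp(\Lambda)$. Pull-back identifies them with the elements of
\[
\cg(\Lambda):=\{\text{even $\Lambda$-linear algebra automorphisms of }\Lambda\otimes A\}.
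\]
This reverses the order of products, which does not affect any of our assertions. We put $\Aut(\cm):=\cg(\R)$.

\subsection{Smooth families}

Several spaces below are not known to be manifolds when we first meet them, so we treat them as diffeological spaces. Let $P$ range over the open subsets of Euclidean spaces. A \emph{plot} of a Fr\'echet manifold is a smooth map from some $P$ into it. A plot of a set of smooth maps between finite-dimensional manifolds, possibly with boundary, is a family $(f_p)_{p\in P}$ such that $(p,x)\mapsto f_p(x)$ is smooth. Subsets carry the induced plots, and plots of countable products are defined componentwise.

A map is \emph{smooth} if it takes plots to plots, and $\cong$ denotes a bijection which is smooth in both directions. A \emph{smooth group} is a group with smooth multiplication and inversion. By the implicit function theorem, all diffeomorphism groups are smooth groups.

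This language is consistent with the usual one. A subset of a Fr\'echet space is open if and only if its preimage under every plot is open \cite[Thm.\ 4.11]{KM}. A map between open subsets of Fr\'echet spaces is smooth in the usual sense if and only if it takes plots to plots \cite[Thm.\ 12.4]{BGN}. On a Fr\'echet space of smooth sections, the two definitions of plots agree by the exponential law.

\begin{lemma}\label{lem:recog}
Let $G$ be a smooth group and let $V\ni 1$ be a subset whose preimage under every plot is open. If $V$ is diffeomorphic to an open subset of a Fr\'echet space, then $G$ has a unique Fr\'echet--Lie group structure with the given plots.
\end{lemma}

\begin{proof}
Use the translates $gV$ as chart domains. By the facts just quoted, their overlaps correspond to open sets, and the transition maps and group operations are smooth. The resulting topological group has a Hausdorff open unit neighborhood, so it is Hausdorff. Being a plot is a local condition, so the plots of this manifold are the given ones. They determine the manifold structure.
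\end{proof}

We write $X\mid Y$ if $Y\cong X\times X'$ for some diffeological space $X'$. The next lemma is Pe\l czy\'nski's decomposition method \cite{Pe}, which makes no use of linearity.

\begin{lemma}\label{lem:pel}
If $X\mid Y$ and $Y\mid X$, then $X^\N\cong Y^\N$.
\end{lemma}

\begin{proof}
From $Y\cong X\times X'$ we get $Y^\N\cong X^\N\times X'^\N\cong X^\N\times X^\N\times X'^\N\cong X^\N\times Y^\N$. By symmetry, $X^\N\cong X^\N\times Y^\N$ as well.
\end{proof}

\subsection{Tools from linear analysis}

Let $s$ be the Fr\'echet space of rapidly decreasing sequences. We shall use three standard facts.

\begin{itemize}
\item[(A)] Restriction of the smooth sections of a vector bundle to a closed domain with compact smooth boundary has a continuous linear right inverse, denoted $\ext$ (Seeley \cite{Se}). In a collar of the boundary it acts on the normal variable only, and its values can be taken to be supported in a given neighborhood of the domain.
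\item[(B)] The spaces $C^\infty[a,b]$, $C^\infty(\mathbb T^k)$ for $k\ge1$, and $s\times s$ are isomorphic to $s$ (cf.\ \cite[Sect.\ 29]{MV}). By a finite partition of unity, the space of sections of a vector bundle over a closed manifold is therefore isomorphic to a complemented subspace of $s$.
\item[(C)] Every open cover of an open subset of a nuclear Fr\'echet space has a subordinate smooth partition of unity \cite[Thm.\ 16.10]{KM}.
\end{itemize}

\section{The space of collars}\label{sect:collars}

\subsection{Definition}

In this section and the next, $B\subseteq\R^d$ is a non-empty closed manifold, not necessarily connected. We put
\[
W=B\times\R\subseteq\R^{d+1},\qquad W_R=B\times(-\infty,R].
\]
A map of the real variable $r$ is also regarded as a map of $W$ which leaves the $B$-coordinate unchanged. Our first goal is to understand the smooth group
\[
N=\{g\in\Diff(W)\mid g=\id\text{ on }W_0\}.
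\]

\begin{dfn}
A \emph{collar} is an injective immersion $c\colon W_1\to W$ which is the identity on $W_0$. We denote the set of collars by $C$ and the inclusion of $W_1$ by $\iota\in C$.
\end{dfn}

The differences $c-\iota$ lie in the nuclear Fr\'echet space of smooth maps $W_1\to\R^{d+1}$ which vanish on $W_0$. We give $C$ the induced topology.

The space $C$ is smoothly contractible. Indeed, let $\tau_a(r)=r+a$ and choose a smooth function $\lambda\colon\R\to[0,1]$ with $\lambda(0)=1$ and $\lambda(1)=0$. Then
\begin{equation}\label{eq:contr}
c^t:=\tau_{\lambda(t)}\circ c\circ\tau_{-\lambda(t)}|_{W_1}
\end{equation}
is a collar which depends smoothly on $(t,c)$, with $c^0=\iota$ and $c^1=c$.

\subsection{Extending collars to diffeomorphisms}

We need a version of the isotopy extension theorem which is smooth on all of $C$.

\begin{prop}\label{prop:sigma}
There are smooth maps $\sigma\colon C\to N$ and $\ell\colon C\to[2,\infty)$ such that $\sigma(c)|_{W_1}=c$, the support of $\sigma(c)$ lies in $B\times[0,\ell(c)]$, and $\sigma(\iota)=\id$.
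\end{prop}

\begin{proof}
Let $\pi$ be a smooth retraction of an open neighborhood of $W$ in $\R^{d+1}$ onto $W$. The map
\[
\tilde c:=\pi\circ(\id_W+\ext(c-\iota))
\]
is defined near $W_1$ and extends $c$.

Every $c_0\in C$ has a neighborhood $O$ and a number $\varepsilon_O\in(0,1]$ such that, for all $c\in O$, the map $\tilde c$ is defined on $W_{1+\varepsilon_O}$ and is an injective immersion there. To see this, note that $\tilde c_0$ embeds $B\times[-1,1+\varepsilon]$ for small $\varepsilon$ and maps $B\times[1,1+\varepsilon]$ into the complement of $W_0$. Both properties persist under $C^1$-small perturbations, and together with the injectivity of $c$ they give the claim.

Average the numbers $\varepsilon_O$ with a partition of unity from (C). This gives a continuous and smooth function $\varepsilon\colon C\to(0,1]$ such that $\tilde c$ is an injective immersion on $W_{1+\varepsilon(c)}$. The maximum of the coordinate $r$ on $\tilde c(W_{1+\varepsilon(c)})$ is locally bounded in $c$. A second partition of unity therefore gives a smooth function $\ell\geq2$ with $\tilde c(W_{1+\varepsilon(c)})\subseteq W_{\ell(c)}$.

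Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\frac12,\infty)$, and put
\[
\varphi_c(r)=r-\chi\Big(\frac{r-1}{\varepsilon(c)}\Big).
\]
This is a diffeomorphism of $W$ which maps $W_1$ onto $W_0$ and is the identity outside $W_{1+\varepsilon(c)/2}$. Define $\psi_c\in\Diff(W)$ as $\tilde c\,\varphi_c^{-1}\tilde c^{-1}$ on the open set $\tilde c(B\times(-\infty,1+\varepsilon(c)))$, and as the identity outside the closed set $\tilde c(W_{1+\varepsilon(c)/2})$. Along a plot $P\to C$ these sets form an open and a closed subset of $P\times W$, respectively. Hence $\psi_c$ depends smoothly on $c$.

Now set $\sigma(c)=\psi_c\circ\varphi_c$. For $x\in W_1$ the point $\varphi_c(x)\in W_0$ is fixed by $\tilde c$, so $\sigma(c)(x)=\tilde c(x)=c(x)$. Both factors are the identity outside $W_{\ell(c)}$. Finally $\tilde\iota=\id$, so $\sigma(\iota)=\id$.
\end{proof}

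\subsection{Sequences of collars}

We compare $C$ with $s$ in both directions.

\begin{lemma}\label{lem:Cs}
We have $C\mid s$.
\end{lemma}

\begin{proof}
Let $H$ be the set of smooth isotopies $(\gamma_t)_{t\in[0,1]}$ of $W$ which start at $\gamma_0=\id$ and are supported in $B\times[0,2]$. It is a smooth group under composition at each time. Let $F$ be the Fr\'echet space of time-dependent vector fields $(X_t)_{t\in[0,1]}$ on $W$ which are supported in $B\times[0,2]$. Solutions of ordinary differential equations depend smoothly on parameters, so $\gamma\mapsto(\partial_t\gamma_t)\circ\gamma_t^{-1}$ is a diffeomorphism $H\cong F$.

Choose a diffeomorphism $\kappa\colon\R\to(-\infty,2)$ which is the identity on $(-\infty,0]$. Then $e(\gamma)=\kappa^{-1}\gamma_1\kappa$ defines a smooth homomorphism $e\colon H\to N$. Using \eqref{eq:contr}, define $\Sigma\colon C\to H$ by
\[
\Sigma(c)_t=\kappa\,\sigma(c^t)\,\kappa^{-1},
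\]
extended by the identity for $r\geq2$. This is smooth because $\ell$ is locally bounded along plots. It satisfies $\Sigma(c)_0=\id$ and $e(\Sigma(c))=\sigma(c)$. Put $Y=\{\gamma\in H\mid e(\gamma)|_{W_1}=\iota\}$. The smooth map
\[
C\times Y\to H,\qquad(c,\gamma)\mapsto\Sigma(c)\gamma
\]
has the smooth inverse $\gamma\mapsto(c,\Sigma(c)^{-1}\gamma)$, where $c=e(\gamma)|_{W_1}$. Thus $C\mid F$.

It remains to see that $F\mid s$. Consider the sections of $TB\oplus\R$ over the closed manifold $\R/4\Z\times B\times\R/4\Z$, with coordinates $(t,b,r)$. By (A), those which vanish for $r\in[2,4]$ form a complemented subspace. Restriction to $t\in[0,1]$ maps this subspace onto $F$ and has a continuous linear right inverse, again by (A). Now apply (B).
\end{proof}

\begin{lemma}\label{lem:sC}
We have $s\mid C$.
\end{lemma}

\begin{proof}
Let $D$ be the Fr\'echet space of smooth functions on $(-\infty,1]$ which vanish on $(-\infty,0]$, and let $Z=\{z\in D\mid z(1)=0\}$. By (A), restriction $Z\to C^\infty[\frac13,\frac23]$ has a continuous linear right inverse, so $s\mid Z$ by (B). We show $Z\mid C$ by varying the speed of a collar along one arc.

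Fix $b_0\in B$ and a function $\beta\in D$ with $\beta>0$ on $(0,1]$ and $\beta(1)=1$. For $c\in C$ put
\[
v_c=\log|\partial_rc(b_0,\cdot)|\in D,\qquad p(c)=v_c-v_c(1)\beta\in Z,
\]
and for $v\in D$ put $I_v(r)=\int_0^re^{v(x)}\,dx$. The diffeomorphisms $\rho$ of $(-\infty,1]$ which are the identity on $(-\infty,0]$ act on $C$ by $c\mapsto c\circ\rho$, and $I_{v_{c\circ\rho}}=I_{v_c}\circ\rho$. Hence $p(c\circ\rho)=z$ holds if and only if
\[
I_{v_c}\circ\rho=I_{z+a\beta}\quad\text{for some }a\in\R.
\]
The function $a\mapsto I_{z+a\beta}(1)$ has positive derivative and range $(0,\infty)$. Evaluation at $r=1$ therefore determines $a$, and there is exactly one solution $\rho=\rho(c,z)$. It is smooth in $(c,z)$ by the implicit function theorem. Consequently
\[
p^{-1}(0)\times Z\to C,\qquad(c,z)\mapsto c\circ\rho(c,z)
\]
is a diffeomorphism, with inverse $c\mapsto(c\circ\rho(c,0),p(c))$.
\end{proof}

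Lemma \ref{lem:pel} now gives the following.

\begin{cor}\label{cor:CN}
The space $C^\N$ is diffeomorphic to the Fr\'echet space $s^\N$.
\end{cor}

\section{The diffeomorphisms of an end}\label{sect:end}

Writing a diffeomorphism of an end as a product of two factors, each supported in a sequence of slabs, is a familiar device in the study of normal subgroups (cf.\ \cite{McD,Schw}). We need such a factorization which is unique, depends smoothly on the diffeomorphism, and has parameters that can be chosen freely.

\subsection{Splitting off one collar}

For $c\in C$ let $\alpha_c(r)=1+(\ell(c)-1)r$. This affine map has slope at least $1$, and $\alpha_c(0)=1$, $\alpha_c(1)=\ell(c)$.

\begin{lemma}\label{lem:T}
The map
\[
T\colon N\to C\times N,\qquad T(g)=\big(c,\ \alpha_c^{-1}g^{-1}\sigma(c)\alpha_c\big)\quad\text{with }c=g|_{W_1},
\]
is a diffeomorphism. Its inverse is $(c,g')\mapsto\sigma(c)\,\alpha_c\,g'^{-1}\alpha_c^{-1}$.
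\end{lemma}

\begin{proof}
An element $g\in N$ restricts to $c$ if and only if $g^{-1}\sigma(c)$ is the identity on $W_1=\alpha_c(W_0)$. So both maps are well defined and inverse to each other. They are smooth by Proposition \ref{prop:sigma}.
\end{proof}

The second component of $T(g)$ contains $g^{-1}$ rather than $g$. Iterating $T$ therefore looks at $g$ and at its inverse in turn, and this is what makes the next theorem true.

\subsection{Iteration}

For $g\in N$ put $g_0=g$, and define $c_j\in C$ and $g_j\in N$ for $j\geq1$ by
\begin{equation}\label{eq:rec}
T(g_{j-1})=(c_j,g_j).
\end{equation}

\begin{thm}\label{thm:end}
The map $\Theta\colon N\to C^\N$, $g\mapsto(c_1,c_2,\ldots)$, is a diffeomorphism. In particular, $N\cong s^\N$. Moreover, for each $j$ there is an $R$ such that $c_j=\iota$ whenever $g$ is the identity on $W_R$.
\end{thm}

\begin{proof}
Each component of $\Theta$ is smooth by Lemma \ref{lem:T}. To construct the inverse, let $(c_j)_{j\ge1}$ be any sequence of collars and put
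\[
A_0=\id,\qquad A_j=\alpha_{c_1}\cdots\alpha_{c_j},\qquad L_j=A_j(0),\qquad\sigma_j=A_{j-1}\,\sigma(c_j)\,A_{j-1}^{-1}.
\]
Then $L_0=0$ and $L_{j+1}=A_j(1)=A_{j-1}(\ell(c_j))$. Since $A_j$ has slope at least $1$, we obtain
\[
L_{j+1}\geq L_j+1,\qquad\operatorname{supp}\sigma_j\subseteq B\times[L_{j-1},L_{j+1}].
\]
So $\sigma_j,\sigma_{j+2},\sigma_{j+4},\ldots$ are supported in consecutive slabs, which have disjoint interiors and form a locally finite family. Each factor preserves its slab. Hence
\[
Q_j=\sigma_j\sigma_{j+2}\sigma_{j+4}\cdots
\]
is a well-defined diffeomorphism of $W$, equal to the identity on $W_{L_{j-1}}$. We set
\[
\Xi(c_1,c_2,\ldots)=Q_1Q_2^{-1}\in N.
\]

\emph{The map $\Xi$ is smooth.} Every $\sigma_j$ with $j$ even preserves $W_{L_{2k-1}}$, and every $\sigma_j$ with $j>2k$ is the identity there. Thus
\begin{equation}\label{eq:finite}
Q_1Q_2^{-1}=\sigma_1\sigma_3\cdots\sigma_{2k-1}\,\sigma_{2k}^{-1}\cdots\sigma_4^{-1}\sigma_2^{-1}\qquad\text{on }W_{L_{2k-1}}.
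\end{equation}
This set contains $W_{2k-1}$, whatever the collars are. The right hand side is smooth in $(c_1,\ldots,c_{2k})$. As $k$ is arbitrary, $\Xi$ takes plots to plots.

For the two remaining steps we rewrite the recursion. Given elements $g_j\in N$, put $h_j=A_jg_jA_j^{-1}$. The condition $g_j\in N$ says that $h_j$ is the identity on $W_{L_j}$. By Lemma \ref{lem:T}, equation \eqref{eq:rec} is equivalent to
\begin{equation}\label{eq:rec2}
h_{j-1}=\sigma_jh_j^{-1}.
\end{equation}

\emph{We have $\Theta\circ\Xi=\id$.} Starting from $(c_j)$, put $h_j=Q_{j+1}Q_{j+2}^{-1}$. This is the identity on $W_{L_j}$, and
\[
h_{j-1}=Q_jQ_{j+1}^{-1}=\sigma_jQ_{j+2}Q_{j+1}^{-1}=\sigma_jh_j^{-1}.
\]
So the elements $g_j=A_j^{-1}h_jA_j$ of $N$ satisfy \eqref{eq:rec}, and $g_0=Q_1Q_2^{-1}$.

\emph{We have $\Xi\circ\Theta=\id$.} Starting from $g\in N$, we get $h_{j-1}=\sigma_jh_{j+1}\sigma_{j+1}^{-1}$ from \eqref{eq:rec2}, and hence
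\[
g=h_0=\sigma_1\sigma_3\cdots\sigma_{2k-1}\,h_{2k}\,\sigma_{2k}^{-1}\cdots\sigma_4^{-1}\sigma_2^{-1}.
\]
The factors to the right of $h_{2k}$ preserve $W_{L_{2k-1}}$, and $h_{2k}$ is the identity there. By \eqref{eq:finite}, $g$ agrees with $Q_1Q_2^{-1}$ on $W_{L_{2k-1}}$ for every $k$, and thus everywhere.

So $\Theta$ is a diffeomorphism, and $N\cong s^\N$ by Corollary \ref{cor:CN}. Finally, let $g$ be the identity on $W_R$ with $R\geq1$. Then $T(g)=(\iota,\alpha_\iota^{-1}g^{-1}\alpha_\iota)$, and the second entry is the identity on $W_{R'}$ for $R'=\alpha_\iota^{-1}(R)$. Since $R'\to\infty$ as $R\to\infty$, the last assertion follows by induction on $j$.
\end{proof}

If $B$ is a point, then $c\mapsto\log c'$ already identifies $C$ with a Fr\'echet space. In this case $\Theta$ is itself a global chart, and Corollary \ref{cor:CN} is not needed.

\section{$\Diff(M)$ as a Fr\'echet--Lie group}

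Let $M$ be of finite type. Then $M$ contains an open subset $B\times(-1,\infty)$, with $B$ closed, such that the sets
\[
M_R=M\setminus(B\times(R,\infty)),\qquad R\geq0,
\]
are compact manifolds with boundary. If $M$ is compact, then $B$ is empty and $M_R=M$. Let $N_R\subseteq\Diff(M)$ be the subgroup which fixes $M_R$ pointwise. For non-empty $B$, the group $N_0$ is the group $N$ studied above. We write $\cv(M)$ for the Fr\'echet space of all vector fields on $M$, and $\operatorname{Exp}$ for the exponential map of a complete Riemannian metric.

\begin{lemma}\label{lem:core}
For each $R\geq0$ there are a convex open zero neighborhood $U_R\subseteq\Gamma(TM|_{M_R})$ and a smooth map $a_R\colon U_R\to\Diff(M)$, with $a_R(0)=\id$ and $a_R(\xi)|_{M_R}=\operatorname{Exp}\circ\,\xi$, such that
\[
U_R\times N_R\to\Diff(M),\qquad(\xi,h)\mapsto a_R(\xi)h
\]
is a diffeomorphism onto a set $V_R$ which is open in the compact-open $C^\infty$-topology.
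\end{lemma}

\begin{proof}
Choose $\ext$ with values supported in $M_{R+1}$ and put $a_R(\xi)=\operatorname{Exp}\circ\ext(\xi)$. This is a diffeomorphism if $\ext(\xi)$ is $C^1$-small. Take $U_R$ so small that this holds and that $|\xi|$ stays below the injectivity radius on $M_R$. The set $V_R$ of all $g$ with $g|_{M_R}=\operatorname{Exp}\circ\,\xi$ for some $\xi\in U_R$ is open, and $\xi$ is a smooth function of $g\in V_R$. The inverse map is $g\mapsto(\xi,a_R(\xi)^{-1}g)$.
\end{proof}

\begin{thm}\label{thm:diff}
If $M$ is of finite type, then $\Diff(M)$ is a Fr\'echet--Lie group whose plots are the smooth families of diffeomorphisms. Its topology is the compact-open $C^\infty$-topology. The map
\[
\delta\colon T_{\id}\Diff(M)\to\cv(M),\qquad\delta(\gamma'(0))(x)=\partial_t|_{t=0}\,\gamma(t)(x),
\]
is an isomorphism of Fr\'echet spaces.
\end{thm}

\begin{proof}
If $M$ is compact, then $a_0$ is the usual chart, so assume that it is not. Lemma \ref{lem:core} and Theorem \ref{thm:end} give $V_0\cong U_0\times s^\N$. Plots are continuous for the compact-open $C^\infty$-topology, so Lemma \ref{lem:recog} yields the Lie group structure.

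For the same reason, the Lie group topology is finer than the compact-open $C^\infty$-topology. The latter makes $\Diff(M)$ a Polish group, so countably many translates of $V_0$ cover $\Diff(M)$. The Lie group is thus second countable and locally completely metrizable, hence also Polish. A continuous bijective homomorphism of Polish groups is a homeomorphism, so the two topologies agree.

After embedding $M$ in some $\R^k$, the map $\delta$ is the differential of the smooth map $\Diff(M)\to C^\infty(M,\R^k)$. It is therefore well defined, linear and continuous. By the open mapping theorem it suffices to show that it is bijective.

Let $\xi\in\cv(M)$. Choose a proper smooth function $\rho\colon M\to[0,\infty)$ and $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. The vector field $t\chi(t\rho)\xi$ has compact support for every $t\in\R$, including $t=0$. Its time-one flows $\gamma(t)$ form a plot with $\gamma(0)=\id$ and $\delta(\gamma'(0))=\xi$. So $\delta$ is surjective.

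Now let $v=\gamma'(0)$ satisfy $\delta(v)=0$. Given $R$, write $\gamma(t)=a_R(\xi(t))h(t)$ for small $t$, as in Lemma \ref{lem:core}. Then $\xi'(0)=\delta(v)|_{M_R}=0$, so $v=h'(0)$. Thus, for every $R$, the vector $v$ is tangent to a curve in $N_R$. By Lemma \ref{lem:Cs} there is a smooth map $i\colon C\to s$ with a smooth left inverse. Then
\[
J\colon V_0\to U_0\times s^\N,\qquad a_0(\xi)h\mapsto\big(\xi,i(c_1(h)),i(c_2(h)),\ldots\big)
\]
also has a smooth left inverse, so its differential is injective. By the last assertion of Theorem \ref{thm:end}, each component of $J$ is constant on some $N_R$. Hence $dJ(v)=0$ and $v=0$.
\end{proof}

\section{The Lie supergroup $\SDiff(\cm)$}

We follow \cite{SW} in treating the underlying group first and the higher points afterwards. The two semidirect decompositions used below are taken from there. We recall their proofs because we must keep track of the plots.

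\subsection{The underlying group}

By Batchelor's theorem \cite{Ba} we may write $A=\Gamma(\bigwedge E)$ for a vector bundle $E\to M$. The automorphisms of $A$ which preserve the $\Z$-grading form the group $\Aut(E)$ of bundle automorphisms, acting by push-forward. The space $\fg_\ev$ is the direct sum of the derivations of degree $0$ and the closed subspace $\fu$ of those which raise the degree.

A plot of $\Aut(\cm)$ is a family $(g_p)$ such that $p\mapsto g_pf$ is smooth for all $f\in A$. A morphism of supermanifolds is determined by the pull-backs of local coordinates through a finite Taylor expansion. So these plots are the families which come from morphisms $P\times\cm\to\cm$, and on $\Aut(E)$ they are the smooth families of bundle automorphisms. Similarly, a family $(X_p)$ in $\fg$ is a plot if and only if all $p\mapsto X_pf$ are smooth.

\begin{lemma}\label{lem:aut}
For any finite-dimensional $\cm$, the group $\Aut(\cm)$ is a smooth group which acts smoothly on $A$. The map $\fu\times\Aut(E)\to\Aut(\cm)$, $(Y,k)\mapsto\exp(Y)k$, is a diffeomorphism.
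\end{lemma}

\begin{proof}
Composition and the action on $A$ are smooth by the description of plots as morphisms. An automorphism $g$ preserves the powers of the nilpotent ideal. It thus induces $\gr(g)\in\Aut(E)$, which is smooth in $g$. The operator $g\gr(g)^{-1}-1$ raises the degree, so $Y=\log(g\gr(g)^{-1})$ is a finite sum and lies in $\fu$. Since $\exp$ is a finite sum on $\fu$ as well, the map in question is a diffeomorphism. Inversion is smooth because $g^{-1}=\gr(g)^{-1}\exp(-Y)$.
\end{proof}

\begin{prop}\label{prop:aut}
If $M$ is of finite type, then $\Aut(\cm)$ is a Fr\'echet--Lie group with the plots just defined. Differentiating the action on $A$ gives an isomorphism of Fr\'echet spaces $T_1\Aut(\cm)\to\fg_\ev$.
\end{prop}

\begin{proof}
The set $V_0\subseteq\Diff(M)$ is diffeomorphic to a convex open set. So each $\varphi\in V_0$ is joined to $\id$ by a path $\varphi_t$ which depends smoothly on $\varphi$ and is constant for $\varphi=\id$. Parallel transport along the curves $t\mapsto\varphi_t(x)$, for a fixed connection on $E$, gives a smooth lift $L\colon V_0\to\Aut(E)$ with $L(\id)=1$. Every bundle automorphism over $\varphi$ is the product of $L(\varphi)$ and a unique gauge transformation.

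On the end we treat gauge transformations by their logarithmic derivatives, as in \cite{NW}. Identify $E$ over $B\times(-1,\infty)$ with the pull-back of a bundle on $B$. Let $\Omega$ be the Fr\'echet space of sections of $\End E$ which vanish on $M_0$. For $\omega\in\Omega$, let $k_\omega$ be the solution of the linear equation $\partial_rk=\omega k$ with $k=1$ on $M_0$. Then $\omega\mapsto k_\omega$ is a diffeomorphism from $\Omega$ onto the group of gauge transformations which are trivial on $M_0$.

Choose an open zero neighborhood $U'\subseteq\Gamma(\End E|_{M_0})$ such that $1+\ext(\eta)$ is invertible for $\eta\in U'$, where $\ext$ has values supported in $M_1$. By Lemma \ref{lem:aut}, the map
\[
\fu\times V_0\times U'\times\Omega\to\Aut(\cm),\qquad(Y,\varphi,\eta,\omega)\mapsto\exp(Y)\,L(\varphi)\,(1+\ext\eta)\,k_\omega
\]
is a diffeomorphism onto its image. The image consists of those $g$ for which $\gr(g)$ covers some $\varphi\in V_0$ and $(L(\varphi)^{-1}\gr(g)-1)|_{M_0}\in U'$. These conditions are open along plots, so Lemma \ref{lem:recog} applies.

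Identify $T_{\id}V_0$ with $\cv(M)$ by Theorem \ref{thm:diff}. In the above coordinates, the derivative of the action is the continuous linear map
\[
(Y,\xi,\eta,\omega)\mapsto Y+L'(\xi)+\ext\eta+\int_0^r\omega .
\]
Here $L'(\xi)$ is a derivation of degree $0$ which acts on $C^\infty(M)$ as $-\xi$, and the integral is extended by zero to $M_0$. The derivations of degree $0$ which vanish on $C^\infty(M)$ are the sections of $\End E$, and each of these is uniquely of the form $\ext\eta+\int_0^r\omega$. So the map is bijective, and hence an isomorphism.
\end{proof}

\subsection{The higher points}

We continue to assume that $M$ is of finite type. Since $\Lambda\otimes A=C^\infty(\cp(\Lambda)\times\cm)$, Lemma \ref{lem:aut} makes the subgroup $\cg(\Lambda)\subseteq\Aut(\cp(\Lambda)\times\cm)$ a smooth group. Reduction modulo $\Lambda^+$ is a smooth retraction of $\cg(\Lambda)$ onto $\Aut(\cm)$. Its kernel consists of unipotent automorphisms, whose logarithms form the space
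\[
\fn(\Lambda)=(\Lambda^+\otimes\fg)_\ev .
\]
Again $\exp$ and $\log$ are finite sums, so $(z,g)\mapsto\exp(z)g$ is a diffeomorphism $\fn(\Lambda)\times\Aut(\cm)\cong\cg(\Lambda)$.

By Proposition \ref{prop:aut}, $\cg$ is therefore a functor with values in Fr\'echet--Lie groups, and the action on $\Lambda\otimes A$ identifies $T_1\cg(\Lambda)$ with $\fn(\Lambda)\oplus\fg_\ev=\ol\fg(\Lambda)$. A map $F$ from a Fr\'echet manifold to $\cg(\Lambda)$ is smooth if and only if $x\mapsto F(x)f$ is smooth for all $f\in A$. Its right logarithmic derivative is then the $\ol\fg(\Lambda)$-valued form $\delta F=(dF)F^{-1}$.

\begin{dfn}
A natural transformation $F$ from a Fr\'echet superdomain to $\cg$ is \emph{admissible} if each $F_\Lambda$ is smooth and $\delta F_\Lambda$ is $\Lambda_\ev$-linear at every point.
\end{dfn}

Equivalently, for all $\Lambda$ and $f\in A$, the map $x\mapsto F_\Lambda(x)f\in\Lambda\otimes A$ is smooth with $\Lambda_\ev$-linear differential. Constants in $\Aut(\cm)$ are admissible. So are pointwise products and inverses of admissible transformations, since
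\begin{equation}\label{eq:leib}
\delta(FF')=\delta F+F(\delta F')F^{-1},\qquad\delta(F^{-1})=-F^{-1}(\delta F)F.
\end{equation}

\subsection{Supercharts}

The following construction is an instance of the passage from a super Harish-Chandra pair to a Lie supergroup (cf.\ \cite{Sch1}). We give a direct argument, which also yields the universal property.

Let $\psi\colon U\to V$ be a diffeomorphism from an open set $U\subseteq\fg_\ev$ onto an open unit neighborhood $V\subseteq\Aut(\cm)$. A point of $\ol U(\Lambda)$ is a sum $u+x+y$ with $u\in U$, $x\in\Lambda^+_\ev\otimes\fg_\ev$ and $y\in\Lambda_\od\otimes\fg_\od$. For $w=\sum\lambda_i\otimes X_i\in\Lambda_\ev\otimes\fg_\ev$, let $\partial_w=\sum\lambda_i\partial_{X_i}$ be the corresponding directional derivative on $\Lambda\otimes C^\infty(U,A)$. For $f\in A$ we put
\[
\psi_\Lambda(u+x)f=\big(\exp(\partial_x)(\psi(\cdot)f)\big)(u)
\]
and extend $\Lambda$-linearly. As $\partial_x$ is a nilpotent even derivation, $\psi_\Lambda(u+x)$ is multiplicative. It reduces to $\psi(u)$ modulo $\Lambda^+$, so it lies in $\cg(\Lambda)$. We define
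\[
\Psi_\Lambda(u+x+y)=\exp(y)\,\psi_\Lambda(u+x).
\]

\begin{prop}\label{prop:chart}
The maps $\Psi_\Lambda$ form an admissible transformation $\Psi\colon\ol U\to\cg$. Each $\Psi_\Lambda$ is a diffeomorphism onto the open set $\exp(\fn(\Lambda))V$. A natural transformation $h$ from a superdomain to $\ol U$ is supersmooth if and only if $\Psi\circ h$ is admissible.
\end{prop}

\begin{proof}
Naturality and smoothness are visible in the formulas. The operators $\partial_w$ commute. So the derivative of $\psi_\Lambda(u+x)f$ in a direction $w\in\Lambda_\ev\otimes\fg_\ev$, whether real or nilpotent, is $(\partial_w\exp(\partial_x)(\psi(\cdot)f))(u)$. This is $\Lambda_\ev$-linear in $w$. Moreover $\exp(y)f$ is a finite sum of $\Lambda_\ev$-multilinear expressions in $y$. Both factors of $\Psi$ are thus admissible, and so is $\Psi$.

For $z\in\fn(\Lambda)$ write $\Psi_\Lambda(u+z)=\exp(q(u,z))\psi(u)$, with $q\colon U\times\fn(\Lambda)\to\fn(\Lambda)$ smooth. Let $\mu_u$ be the automorphism of $\fg$ which equals $\delta\psi(u)$ on $\fg_\ev$ and the identity on $\fg_\od$, extended $\Lambda$-linearly. Since $\psi^{-1}$ is a chart of a Lie group, $(u,X)\mapsto\mu_u^{-1}X$ is smooth.

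Expanding the series shows that $q(u,z)-\mu_uz$ is a finite sum of terms of degree at least two in the Grassmann coefficients of $z$. With $\fn_k=((\Lambda^+)^k\otimes\fg)_\ev$ this gives
\[
z-z'\in\fn_k\quad\Longrightarrow\quad q(u,z)-q(u,z')-\mu_u(z-z')\in\fn_{k+1}.
\]
For $\zeta\in\fn(\Lambda)$, the map $z\mapsto z+\mu_u^{-1}(\zeta-q(u,z))$ therefore turns congruences modulo $\fn_k$ into congruences modulo $\fn_{k+1}$. The filtration is finite, so this map has a unique fixed point, which is reached from $0$ after a number of iterations depending only on $\Lambda$. Hence $q(u,z)=\zeta$ has a unique solution $z$, and it is smooth in $(u,\zeta)$. This proves the second assertion.

The third follows from $\delta(\Psi_\Lambda\circ h_\Lambda)=\delta\Psi_\Lambda\circ dh_\Lambda$, because $\delta\Psi_\Lambda$ is a $\Lambda_\ev$-linear bijection at every point.
\end{proof}

We can now prove the main theorem.

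\begin{thm}\label{thm:main}
Let $\cm$ be a finite-dimensional supermanifold whose underlying manifold is of finite type. Then $\SDiff(\cm)$ has a structure with the following properties.
\begin{enumerate}
\item[(a)] It is a Fr\'echet Lie supergroup, modeled on the space $\cx(\cm)$ of all even and odd vector fields.
\item[(b)] For every Fr\'echet supermanifold $\ct$, a natural transformation $F\colon\ct\to\SDiff(\cm)$ is supersmooth if and only if the associated transformation $F^\wedge\colon\ct\times\cm\to\cm$ is supersmooth.
\end{enumerate}
Property (b) determines the Fr\'echet supermanifold structure uniquely.
\end{thm}

\begin{proof}
(a) The translates $\Psi\cdot g$, for $g\in\Aut(\cm)$, are admissible isomorphisms from $\ol U$ onto open subfunctors which cover $\cg$. By Proposition \ref{prop:chart} their transition maps are supersmooth, so they form an atlas. By the same proposition, the supersmooth maps from superdomains to $\cg$ are exactly the admissible transformations. On a product of two charts, multiplication is a pointwise product of two admissible transformations. On a chart, inversion is the pointwise inverse of one. Both are supersmooth by \eqref{eq:leib}.

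(b) We may assume that $\ct$ is a superdomain. View $p\in\cm(\Lambda)$ as a $\Lambda$-linear homomorphism $\Lambda\otimes A\to\Lambda$, so that $F^\wedge_\Lambda(t,p)=p\circ F_\Lambda(t)$. Near every point of $M$ there are coordinates which are restrictions of elements of $A$. Hence $F^\wedge$ is supersmooth if and only if all the maps
\begin{equation}\label{eq:test}
\ct(\Lambda)\times\cm(\Lambda)\to\Lambda,\qquad(t,p)\mapsto p(F_\Lambda(t)f),\qquad f\in A,
\end{equation}
are smooth with $\Lambda_\ev$-linear differential. The evaluation map $(\Lambda\otimes A)\times\cm(\Lambda)\to\Lambda$ has this property, since in coordinates it is given by a finite Taylor expansion. So if $F$ is admissible, then $F^\wedge$ is supersmooth.

Conversely, let $F^\wedge$ be supersmooth and fix a chart of $\cm$ with $n$ odd coordinates. Apply \eqref{eq:test} to the Grassmann algebra $\Lambda'=\Lambda[\theta_1,\ldots,\theta_n]$, to $t\in\ct(\Lambda)\subseteq\ct(\Lambda')$, and to the $\Lambda'$-points with coordinates $(x,\theta_1,\ldots,\theta_n)$, where $x$ is real. By naturality, the result is the value at $x$ of the coordinate expression of $F_\Lambda(t)f$. This is therefore smooth in $(t,x)$ and has a $\Lambda_\ev$-linear differential in $t$. So $F$ is admissible.

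Finally, given two structures satisfying (b), we apply (b) to the identity transformation in both directions and find that they coincide.
\end{proof}

\subsection{The exponential function and the finite type condition}

The incomplete vector fields do not prevent the existence of charts, but they do prevent that of an exponential function.

\begin{cor}
Let $M$ be of finite type and not compact. Then $\Diff(M)$ and $\Aut(\cm)$ are Lie groups, modeled on nuclear Fr\'echet spaces, which have no exponential function. In particular they are not regular.
\end{cor}

\begin{proof}
Choose $\xi\in\cv(M)$ equal to $r^2\partial_r$ on $B\times[1,\infty)$, and lift it to $\fg_\ev$ by a connection on $E$. A smooth one-parameter subgroup of either group with this derivative would induce a smooth action of $\R$ on $M$ generated by $\pm\xi$. But $\xi$ is incomplete.
\end{proof}

We close by showing that Theorem \ref{thm:main} needs some hypothesis on $M$.

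\begin{prop}
Let $\cm=M\times\R^{0|n}$ with $n\geq3$. If $H^1(M;\Z)$ is uncountable, then $\SDiff(\cm)$ has no structure satisfying (a) and (b). In particular, if $M$ is a connected surface, then such a structure exists if and only if $M$ is of finite type.
\end{prop}

\begin{proof}
Suppose there is such a structure, and let $G_0$ be the identity component of the underlying Lie group. It is modeled on a separable Fr\'echet space, so it is separable and metrizable, and so is $C(S^2,G_0)$. Sufficiently close maps $S^2\to G_0$ are homotopic, since their quotient lies in a contractible chart domain. Hence there are only countably many homotopy classes of such maps.

By (b), $G_0$ acts smoothly on $\cm(\Lambda_1)=M\times\R^n$, where $\Lambda_1$ has one generator. The action is by bundle automorphisms, so it defines a smooth map $j\colon G_0\times M\to\mathrm{GL}_n(\R)$. The closed form $\omega=\operatorname{tr}(g^{-1}dg)^3$ on $\mathrm{GL}_n(\R)$ restricts to a volume form on $\mathrm{SO}(3)$.

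Choose a smooth map $q\colon S^2\times S^1\to\mathrm{SO}(3)$ of non-zero degree with $q(z_0,\cdot)=1$ for some $z_0$. For a smooth map $u\colon M\to S^1$, the gauge transformations $x\mapsto q(z,u(x))$ define a map $a_u\colon S^2\to G_0$, which is smooth by (b). The class $(j\circ(a_u\times\id_M))^*[\omega]$ depends only on the homotopy class of $a_u$. Its integral over $S^2$ is a fixed non-zero multiple of the class of $u$ in $H^1(M;\Z)\subseteq H^1(M;\R)$. So the maps $a_u$ fall into uncountably many homotopy classes, which is a contradiction.

A connected surface which is not of finite type has a free fundamental group of infinite rank, so that $H^1(M;\Z)\cong\Z^\N$. Together with Theorem \ref{thm:main}, this gives the last assertion.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ba} M.~Batchelor, \emph{The structure of supermanifolds}, Trans.\ Amer.\ Math.\ Soc.\ 253 (1979), 329--338.

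\bibitem{BGN} W.~Bertram, H.~Gl\"ockner and K.-H.~Neeb, \emph{Differential calculus over general base fields and rings}, Expo.\ Math.\ 22 (2004), 213--282.

\bibitem{GN} H.~Gl\"ockner and K.-H.~Neeb, \emph{Infinite-Dimensional Lie Groups}, arXiv:2602.12362.

\bibitem{HS} Z.~Han and F.~Saluta, \emph{Completeness of the model space does not force regularity for infinite-dimensional Lie groups}, arXiv:2607.28557.

\bibitem{Ha} F.~Hanisch, \emph{A supermanifold structure on spaces of morphisms between supermanifolds}, arXiv:1406.7484.

\bibitem{KM} A.~Kriegl and P.~W.~Michor, \emph{The Convenient Setting of Global Analysis}, Amer.\ Math.\ Soc., 1997.

\bibitem{Mag} J.-P.~Magnot, \emph{The group of diffeomorphisms of a non compact manifold is not regular}, arXiv:1101.2370.

\bibitem{McD} D.~McDuff, \emph{The lattice of normal subgroups of the group of diffeomorphisms or homeomorphisms of an open manifold}, J.\ London Math.\ Soc.\ (2) 18 (1978), 353--364.

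\bibitem{MV} R.~Meise and D.~Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem{Mil} J.~Milnor, \emph{Remarks on infinite-dimensional Lie groups}, in: Relativity, Groups and Topology II, North-Holland, 1984, 1007--1057.

\bibitem{Mol} V.~Molotkov, \emph{Infinite-dimensional $\Z_2^k$-supermanifolds}, ICTP preprint IC/84/183, 1984.

\bibitem{Ne} K.-H.~Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn.\ J.\ Math.\ 1 (2006), 291--468.

\bibitem{NW} K.-H.~Neeb and F.~Wagemann, \emph{Lie group structures on groups of smooth and holomorphic maps on non-compact manifolds}, Geom.\ Dedicata 134 (2008), 17--60.

\bibitem{Om} H.~Omori, \emph{A remark on non-enlargable Lie algebras}, J.\ Math.\ Soc.\ Japan 33 (1981), 707--710.

\bibitem{Pe} A.~Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math.\ 19 (1960), 209--228.

\bibitem{Sa} C.~Sachse, \emph{A categorical formulation of superalgebra and supergeometry}, arXiv:0802.4067.

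\bibitem{SW} C.~Sachse and C.~Wockel, \emph{The diffeomorphism supergroup of a finite-dimensional supermanifold}, Adv.\ Theor.\ Math.\ Phys.\ 15 (2011), 285--323.

\bibitem{Sch1} J.~Sch\"utt, \emph{Infinite-Dimensional Supermanifolds, Lie Supergroups and the Supergroup of Superdiffeomorphisms}, Dissertation, Universit\"at Paderborn, 2018.

\bibitem{Sch2} J.~Sch\"utt, \emph{Infinite-dimensional supermanifolds via multilinear bundles}, arXiv:1810.05549.

\bibitem{Schw} P.~A.~Schweitzer, \emph{Normal subgroups of diffeomorphism and homeomorphism groups of $\R^n$ and other open manifolds}, arXiv:0911.4835.

\bibitem{Se} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc.\ Amer.\ Math.\ Soc.\ 15 (1964), 625--626.

\bibitem{Ya} T.~Yagasaki, \emph{Homotopy types of diffeomorphism groups of noncompact 2-manifolds}, arXiv:math/0109183.

\end{thebibliography}

\end{document}
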